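\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,bm}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\bg}{\bm{g}}
\newcommand{\be}{\bm{e}}
\newcommand{\bh}{\bm{h}}
\newcommand{\QED}{\hfill {\it Q.E.D.}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Diag}{Diag}

\begin{document}

\title{\bf A Short Proof of the Optimality Condition\\ in LQG Information Design}
\author{Claude}
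\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miyashita and Ui characterize optimal information structures in linear-quadratic-Gaussian games by a linear equation between equilibrium actions and the state.
We prove their theorem without semidefinite programming.
A single supporting hyperplane shows that an optimal action profile maximizes a quadratic function with no constraints, and the theorem consists of the first- and second-order conditions for that maximum.
The argument treats Gaussian and non-Gaussian information structures alike.
It also shows that the original statement needs two normalizations in degenerate environments.
Both can always be made without changing the design problem, and neither can be omitted.
\end{abstract}

\section{Introduction}

An information designer chooses what the agents in a game observe, anticipating the equilibrium they will play.
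In \emph{LQG information design}, best responses are linear, the designer's objective is quadratic, and the state is Gaussian.
The main theorem of \citet[Theorem~3]{mu}, henceforth MU, characterizes the solutions.
A Gaussian information structure is optimal exactly when its equilibrium action profile $\bs$ and the state $\bt$ satisfy
\begin{equation}\label{key}
A_\Lambda(\bs-\E[\bs])=B_\Lambda(\bt-\E[\bt])
\end{equation}
for some dual feasible diagonal matrix $\Lambda$ of multipliers, where $A_\Lambda$ and $B_\Lambda$ are explicit affine functions of $\Lambda$.
For a general information structure, two covariance equations take the place of \eqref{key}.

MU reach \eqref{key} by way of covariance matrices.
They write the problem as a semidefinite program (SDP), construct its dual, and invoke the SDP duality theorem.
Complementary slackness gives four matrix equations, which generalized Schur complements reduce to two.
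These are rewritten once more and converted into \eqref{key} by conditioning singular normal vectors.

We obtain \eqref{key} directly, as a first-order condition.
The designer maximizes one expectation subject to $n$ others being zero, one for each agent.
Because she can randomize, these $n+1$ numbers range over a convex set.
A hyperplane supporting this set shows that an optimal $\bs$, after centering, maximizes
\[
\E\bigl[2\ba^\top B_\Lambda\bt-\ba^\top A_\Lambda\ba\bigr]
\]
among \emph{all} square-integrable random vectors $\ba$.
The first-order condition is \eqref{key}, and the second-order condition is $A_\Lambda\succeq O$.
None of the steps in the preceding paragraph is needed.
Apart from the existence and uniqueness of equilibrium, which the statement presupposes, the one result we quote is the supporting hyperplane theorem in $\R^{n+1}$.

The proof brings out a correction.
As printed, the ``only if'' part of MU's theorem can be false when some agents are cut off from the state or when the state variance is singular.
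We therefore delete such agents and discard the coefficients on directions in which the state does not vary.
This leaves the design problem unchanged, so the characterization covers every environment that MU allow.
We also determine exactly which games satisfy the printed statement for all objectives.

\medskip

{\it Related literature.}
The characterization is due to MU, and the ingredients of our proof have precedents.
The description of equilibrium by second moments, and their realization by Gaussian signals, come from \citet{bm2013}, \citet{bhm2017}, and Lemma~2 of MU; we reprove what we use.
Our sufficiency argument is the certification method of \citet{sy} with linear contracts: they too maximize a Lagrangian state by state.
They construct certificates in symmetric linear-quadratic games, whereas necessity in MU's theorem requires a certificate for general payoff matrices.
Supporting a convex set of moments is a classical way to find multipliers \citep{kemperman}, which \citet{zhong} uses in information design.
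Our contribution is to apply it to the $n$ obedience moments, so that it yields \eqref{key} with no intermediate program, and to identify the games in which the hyperplane can be vertical.

\medskip

{\it Organization.}
Section~\ref{sec_ex} illustrates the method with two agents.
Section~\ref{sec_model} sets up the problem, Section~\ref{sec_main} states the theorem and the limits of its printed form, and Section~\ref{sec_disc} records two by-products.
The proofs are in Appendix~\ref{app}.

\section{Leading example}\label{sec_ex}

Take MU's network example with two linked agents, a common standard normal state $\theta$, and interaction parameter $-1/2$.
Agent $i$'s marginal payoff is $\theta-a_i-a_j/2$, and equilibrium welfare is proportional to $\E[\sigma_1^2+\sigma_2^2]$.
In any equilibrium, the product of an agent's action and her marginal payoff has mean zero.
Adding twice each product to the objective completes a square:
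\[
a_1^2+a_2^2+2a_1\Bigl(\theta-a_1-\frac{a_2}{2}\Bigr)+2a_2\Bigl(\theta-a_2-\frac{a_1}{2}\Bigr)
=\theta^2-(a_1+a_2-\theta)^2 .
\]
Every equilibrium therefore has value $1-\E[(\sigma_1+\sigma_2-\theta)^2]$.

The value $1$ is attained by privately recommending $\sigma_1=(\theta+\xi)/2$ and $\sigma_2=(\theta-\xi)/2$, with $\xi$ an independent standard normal variable.
Indeed, agent 1's marginal payoff $(\theta-\xi)/4$ has mean zero and is independent of her recommendation, and likewise for agent 2.
Hence an information structure is optimal if and only if $\sigma_1+\sigma_2=\theta$ almost surely (a.s.).
In general, the task is to show that multipliers completing the square exist.

\section{Model}\label{sec_model}

We write $[n]=\{1,\dots,n\}$.
For a symmetric matrix $A$, the relations $A\succeq O$ and $A\succ O$ mean positive semidefinite and positive definite.
The Moore--Penrose inverse $A^+$ appears in MU's statement.
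All we use about it is that $AA^+$ is the orthogonal projector onto the range of $A$, so that $AA^+A=A$.

\subsection{Setup}

The model and assumptions are those of MU.
The state $\bt\in\R^m$ is normal with mean $\bar\bt$ and variance $Z$, which has positive diagonal entries but may be singular.
Agent $i\in[n]$ takes an action $a_i\in\R$, and her marginal payoff is $(R\bt-Q\ba)_i$.
Here $R$ is $n\times m$, and $Q=[q_{ij}]$ is $n\times n$ with $Q+Q^\top\succ O$.
The designer's payoff is $\ba^\top V\ba+\ba^\top W\bt$ plus a linear function of $(\ba,\bt)$, where $V$ is symmetric.
The tuple $(Q,R,V,W,Z)$ is the \emph{environment}.

An \emph{information structure} $\pi$ is a joint distribution of private signals $\eta_1,\dots,\eta_n$ and the state.
It is \emph{Gaussian} if this distribution is normal.

\subsection{Bayes Nash equilibrium}

A profile of square-integrable strategies $\sigma_i=\sigma_i(\eta_i)$ is an equilibrium if and only if
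\begin{equation}\label{foc}
\E\bigl[(Q\bs-R\bt)_i\mid\eta_i\bigr]=0,\quad\forall i\in[n].
\end{equation}
Each $\pi$ has exactly one equilibrium $\bs^\pi$ \citep[Proposition~4]{ui2016}.\footnote{This is also an instance of the Lax--Milgram theorem. Condition \eqref{foc} says that $\E[\bm\tau^\top Q\bs]=\E[\bm\tau^\top R\bt]$ for every strategy profile $\bm\tau$, and the form on the left is bounded and coercive.}
We call $\pi$ \emph{optimal} if no information structure gives the designer a higher expected payoff in equilibrium.

Taking expectations in \eqref{foc} gives $\E[\bs^\pi]=\bar\ba\equiv Q^{-1}R\bar\bt$ for every $\pi$.
Subtracting the means from $\bs^\pi$ and $\bt$ thus preserves \eqref{foc} and shifts the designer's expected payoff by a constant.
\emph{From now on, $\bar\bt=\bm0$ and $\bar\ba=\bm0$.}

An \emph{outcome} is any joint distribution of a square-integrable vector $\ba\in\R^n$ and a state $\bt\sim N(\bm0,Z)$.
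It need not come from an equilibrium, and $\ba$ need not have mean zero.
We denote the outcome simply by $\ba$ and put
\[
f(\ba)\equiv\E\bigl[\ba^\top V\ba+\ba^\top W\bt\bigr],\qquad
g_i(\ba)\equiv\E\bigl[a_i(Q\ba-R\bt)_i\bigr],\qquad
\bg\equiv(g_1,\dots,g_n).
\]
The designer maximizes $f(\bs^\pi)$ over $\pi$.
By the following lemma, this amounts to maximizing $f$ over outcomes subject to $\bg=\bm0$.

\begin{lemma}\label{lem_obey}
Every equilibrium satisfies $\bg(\bs^\pi)=\bm0$.
Conversely, if an outcome satisfies $\bg(\ba)=\bm0$, then $f(\ba)=f(\bs^\pi)$ for some Gaussian $\pi$.
\end{lemma}

\subsection{Reduced environments}\label{sec_red}

Call a set $S\subseteq[n]$ \emph{inert} if every $i\in S$ has $(R\bt)_i=0$ a.s.\ and $q_{ij}=0$ for all $j\notin S$.
Its members respond neither to the state nor to outsiders.

\begin{definition}
An environment is \emph{reduced} if
\begin{enumerate}[\rm(R1)]
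\item no nonempty set of agents is inert, and
\item $R$ and $W$ vanish on the kernel of $Z$.
\end{enumerate}
\end{definition}

For instance, both conditions hold if $Z\succ O$ and $R$ has no zero row.

Any environment can be reduced.
If $S$ is inert, summing $g_i(\bs^\pi)=0$ over $i\in S$ gives $\E[\sum_{i,j\in S}q_{ij}\sigma^\pi_i\sigma^\pi_j]=0$.
Since $Q+Q^\top\succ O$, the members of $S$ play zero under every $\pi$.
Deleting them affects neither the other agents' equilibrium actions nor the designer's payoff, and we do so until (R1) holds.
(If nobody remains, every $\pi$ is optimal.)
To obtain (R2), replace $R$ and $W$ by $RZZ^+$ and $WZZ^+$.
This changes neither $R\bt$ nor $W\bt$, because $\bt$ lies a.s.\ in the range of $Z$.

\section{Main results}\label{sec_main}

For $\bl\in\R^n$ and $\Lambda=\Diag(\bl)$, define
\[
A_\Lambda\equiv\frac{\Lambda Q+Q^\top\Lambda}{2}-V,\qquad
B_\Lambda\equiv\frac{\Lambda R+W}{2}.
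\]
These are the coefficients of the Lagrangian:
\begin{equation}\label{lag}
f(\ba)-\bl^\top\bg(\ba)=\E\bigl[2\ba^\top B_\Lambda\bt-\ba^\top A_\Lambda\ba\bigr].
\end{equation}
The maximizers of such an expression are found as for an ordinary quadratic function.

\begin{lemma}\label{lem_quad}
Let $A$ be a symmetric $n\times n$ matrix and $B$ an $n\times m$ matrix.
An outcome $\bs$ maximizes $\E[2\ba^\top B\bt-\ba^\top A\ba]$ over all outcomes $\ba$ if and only if $A\succeq O$ and $A\bs=B\bt$ a.s.
\end{lemma}

\begin{definition}[MU]
A diagonal matrix $\Lambda$ is \emph{dual feasible} if
\[
\mathbf M_\Lambda\equiv
\begin{bmatrix}A_\Lambda&-B_\Lambda\\-B_\Lambda^\top&B_\Lambda^\top A_\Lambda^+B_\Lambda\end{bmatrix}\succeq O.
\]
\end{definition}

We can now state the theorem, displaying the means for comparison with the original.

\begin{theorem}\label{thm}
In a reduced environment, the following are equivalent for every information structure $\pi$.
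\begin{enumerate}[\rm i).]
\item $\pi$ is optimal.
\item Some dual feasible $\Lambda$ satisfies
\begin{equation}\label{cs}\tag{CS}
A_\Lambda\Var[\bs^\pi]=B_\Lambda\Cov[\bt,\bs^\pi]
\quad\text{and}\quad
A_\Lambda\Cov[\bs^\pi,\bt]=B_\Lambda Z.
\end{equation}
\item Some dual feasible $\Lambda$ satisfies
\begin{equation}\label{opt}\tag{OPT}
A_\Lambda(\bs^\pi-\bar\ba)=B_\Lambda(\bt-\bar\bt)\quad\text{a.s.}
\end{equation}
\end{enumerate}
The implications {\rm(ii)}$\,\Leftrightarrow\,${\rm(iii)}$\,\Rightarrow\,${\rm(i)} hold whether or not the environment is reduced.
\end{theorem}

MU assert (i)$\,\Leftrightarrow\,$(ii) for all $\pi$ and (i)$\,\Leftrightarrow\,$(iii) for Gaussian $\pi$, without reducing the environment.
The rest of this section, which the proof of Theorem~\ref{thm} does not use, shows that the reduction cannot be skipped.\footnote{The gap in the original argument is attainment of the dual value. Lemma~A1 of MU infers it from feasibility of the two programs, which is not enough for an SDP. The strict feasibility of the dual, which MU verify, guarantees a solution only to the primal.}

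\begin{example}
In Section~\ref{sec_ex} we have $q_{ii}=1$, $R=V=I$, $W=O$, and $Z=\bm1\bm1^\top$, so (R2) fails.
Let $\Lambda$ be dual feasible.
The diagonal entries $\lambda_i-1$ of $A_\Lambda$ are nonnegative, so $B_\Lambda=\Lambda/2$ is invertible.
Since $\mathbf M_\Lambda\succeq O$ implies $\ker A_\Lambda\subseteq\ker B_\Lambda^\top$, the matrix $A_\Lambda$ is invertible too.
Then \eqref{opt} makes the actions a function of the state.
Hence the optimal Gaussian recommendations $(\theta\pm\xi)/2$ violate (iii), and therefore (ii).
Reduction replaces $R$ by $\bm1\bm1^\top/2$, after which $\Lambda=2I$ works.
MU make this same replacement in the proof of their Proposition~13.
\end{example}

\begin{proposition}\label{prop}
Fix $(Q,R,Z)$.
The implication {\rm(i)}$\,\Rightarrow\,${\rm(iii)} holds without reduction for every objective $(V,W)$ if and only if {\rm(R1)} holds and $Z\succ O$.
\end{proposition}

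\section{Discussion}\label{sec_disc}

{\it Beyond Gaussian signals.}
Normality enters the proof once, in the converse part of Lemma~\ref{lem_obey}, where it serves to build competitors to $\pi$.
The distribution of the signals under $\pi$ itself plays no role, which is why \eqref{opt} holds at every optimum.
In particular, whatever the signals, the state determines the actions if $A_\Lambda$ is invertible, and the actions determine the state if $B_\Lambda$ has full column rank.

\medskip

{\it Computing the multipliers.}
Write $\bs=\bs^\pi$.
Multiply the $i$-th row of \eqref{opt} by $2\sigma_i$, take expectations, and use $g_i(\bs)=0$.
This gives
\[
\sum_{j\in[n]}q_{ji}\E[\sigma_i\sigma_j]\,\lambda_j=\E\bigl[\sigma_i(2V\bs+W\bt)_i\bigr],\quad\forall i\in[n].
\]
The quadratic form of the coefficient matrix at $\bm z\in\R^n$ is $\E[\bm b^\top Q\bm b]$, where $b_i=z_i\sigma_i$.
If no agent's action is constant, it is positive for $\bm z\ne\bm0$.
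In that case these $n$ linear equations single out the only $\Lambda$ that needs to be tested.

\appendix
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

\section{Proofs of main results}\label{app}

We use the supporting hyperplane theorem in the following form \citep[Section~11]{rockafellar}.
If $K\subseteq\R^d$ is convex and $p\in K$ is not an interior point, then some nonzero linear function attains its maximum over $K$ at $p$.
The set $K$ need not be closed.

\subsection*{Proof of Lemma~\ref{lem_obey}}

Multiplying \eqref{foc} by $\sigma^\pi_i$ and taking expectations gives $g_i(\bs^\pi)=0$.

Conversely, let $\bg(\ba)=\bm0$.
Let $\pi$ be the distribution of a centered normal vector $(\bm\eta,\bt)$ with the same second moments as $(\ba,\bt)$.
Then $f(\bm\eta)=f(\ba)$ and $\bg(\bm\eta)=\bm0$.
The latter says that the centered, jointly normal variables $\eta_i$ and $(Q\bm\eta-R\bt)_i$ are uncorrelated, and hence independent.
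Thus $\sigma_i=\eta_i$ satisfies \eqref{foc}, and $\bs^\pi=\bm\eta$.
\QED

\subsection*{Proof of Lemma~\ref{lem_quad}}

Put $\ell(\ba,\bt)=2\ba^\top B\bt-\ba^\top A\ba$ and $\be=B\bt-A\bs$.
For every $\bh$,
\begin{equation}\label{expand}
\ell(\bs+\bh,\bt)-\ell(\bs,\bt)=2\bh^\top\be-\bh^\top A\bh.
\end{equation}
Suppose that $\bs$ is a maximizer.
Taking $\bh=t\be$ gives $2\E\|\be\|^2\le t\E[\be^\top A\be]$ for all $t>0$, so $\be=\bm0$ a.s.
Taking $\bh$ constant then gives $A\succeq O$.

Conversely, if $A\succeq O$ and $\be=\bm0$ a.s., then \eqref{expand} shows that $\ell(\bs,\bt)=\sup_{\bm x\in\R^n}\ell(\bm x,\bt)$ a.s.
The expectation of this supremum depends only on the distribution of $\bt$, so it bounds $\E[\ell(\ba,\bt)]$ for every outcome $\ba$.
\QED

\subsection*{Proof of Theorem~\ref{thm}}

Write $\bs=\bs^\pi$.

\medskip\noindent
(ii)$\,\Leftrightarrow\,$(iii).
For any $\Lambda$, put $\be=B_\Lambda\bt-A_\Lambda\bs$.
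Then \eqref{opt} says that $\be=\bm0$ a.s., and \eqref{cs} says that $\E[\be\bs^\top]=O$ and $\E[\be\bt^\top]=O$.
These are equivalent because $\E[\be\be^\top]=\E[\be\bt^\top]B_\Lambda^\top-\E[\be\bs^\top]A_\Lambda$.

\medskip\noindent
(iii)$\,\Rightarrow\,$(i).
Dual feasibility gives $A_\Lambda\succeq O$.
By Lemma~\ref{lem_quad}, $\bs$ maximizes the Lagrangian \eqref{lag}, which equals $f$ at every equilibrium by Lemma~\ref{lem_obey}.

\medskip\noindent
(i)$\,\Rightarrow\,$(iii).
A mixture of two outcomes is an outcome, and expectations are linear in the distribution.
Hence
\[
K\equiv\bigl\{(\bg(\ba),t):\ \ba\text{ is an outcome and }t\le f(\ba)\bigr\}\subseteq\R^{n+1}
\]
is convex.
By Lemma~\ref{lem_obey} and optimality, $(\bm0,t)\in K$ exactly when $t\le f(\bs)$.
Thus $(\bm0,f(\bs))$ belongs to $K$ but not to its interior, and some nonzero linear function $(\bm y,t)\mapsto\mu t-\bl^\top\bm y$ is maximized over $K$ at that point.
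Since $t$ can be lowered, $\mu\ge0$, and
\begin{equation}\label{support}
\mu f(\ba)-\bl^\top\bg(\ba)\le\mu f(\bs)\quad\text{for every outcome }\ba.
\end{equation}

Suppose that $\mu=0$.
Then $\ba=\bm0$ maximizes $-\bl^\top\bg(\ba)=\E[\ba^\top\Lambda R\bt-\ba^\top\Lambda Q\ba]$, so Lemma~\ref{lem_quad} gives
\begin{equation}\label{vertical}
\Lambda Q+Q^\top\Lambda\succeq O\quad\text{and}\quad\Lambda R\bt=\bm0\ \text{ a.s.}
\end{equation}
Let $S=\{i:\lambda_i\ne0\}$ and $i\in S$.
The second condition gives $(R\bt)_i=0$ a.s.
For $j\notin S$, the semidefinite matrix in \eqref{vertical} has $(j,j)$ entry zero, so its $(i,j)$ entry $\lambda_iq_{ij}$ is also zero.
Hence $S$ is inert, and (R1) forces $\bl=\bm0$.
This contradicts $(\bl,\mu)\ne\bm0$.

We may therefore scale to $\mu=1$.
Since $\bg(\bs)=\bm0$, \eqref{support} says that $\bs$ maximizes the Lagrangian \eqref{lag}.
Lemma~\ref{lem_quad} gives \eqref{opt} and $A_\Lambda\succeq O$.

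It remains to pass from $A_\Lambda\succeq O$ to the block form of dual feasibility.\footnote{For $Z\succ O$, this last observation is Lemma~B1 of MU.}
By (R2) and \eqref{cs}, which follows from \eqref{opt}, we have $B_\Lambda=B_\Lambda ZZ^+=A_\Lambda H$ with $H=\Cov[\bs,\bt]Z^+$.
Consequently,
\[
\mathbf M_\Lambda=\begin{bmatrix}I&-H\end{bmatrix}^\top A_\Lambda\begin{bmatrix}I&-H\end{bmatrix}\succeq O,
\]
and (iii) holds.
\QED

\subsection*{Proof of Proposition~\ref{prop}}

If (R1) holds and $Z\succ O$, the environment is reduced for every $(V,W)$, and Theorem~\ref{thm} applies.
Otherwise, we take $V=O$ and choose $W$ so that every equilibrium has value zero.
No disclosure, under which $\bs^\pi=\bm0$, is then optimal, and (iii) would require a dual feasible $\Lambda$ with $(\Lambda R+W)\bt=\bm0$ a.s.

If agent $i$ belongs to an inert set, let $W$ have $(i,1)$ entry one and all other entries zero.
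By Section~\ref{sec_red}, every equilibrium has value $\E[\sigma_i^\pi\theta_1]=0$.
But the $i$-th coordinate of $(\Lambda R+W)\bt$ is a.s.\ $\theta_1$, which has positive variance.

If (R1) holds and $Z$ is singular, choose $W\ne O$ with $WZ=O$, so that $W\bt=\bm0$ a.s.
The required $\Lambda$ would satisfy \eqref{vertical}, which forces $\Lambda=O$ as shown above.
Then $\mathbf M_\Lambda$ has zero diagonal blocks and the nonzero off-diagonal block $-W/2$, so it is not positive semidefinite.
\QED

\begin{thebibliography}{9}

\bibitem[Bergemann et~al.(2017)Bergemann, Heumann, and Morris]{bhm2017}
D.~Bergemann, T.~Heumann, and S.~Morris.
\newblock Information and Interaction.
\newblock Cowles Foundation Discussion Paper 2088, 2017.

\bibitem[Bergemann and Morris(2013)]{bm2013}
D.~Bergemann and S.~Morris.
\newblock Robust Predictions in Games with Incomplete Information.
\newblock \emph{Econometrica}, 81(4):1251--1308, 2013.

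\bibitem[Kemperman(1968)]{kemperman}
J.~H.~B. Kemperman.
\newblock The General Moment Problem, a Geometric Approach.
\newblock \emph{Annals of Mathematical Statistics}, 39(1):93--122, 1968.

\bibitem[Miyashita and Ui(2025)]{mu}
M.~Miyashita and T.~Ui.
\newblock LQG Information Design.
\newblock arXiv:2312.09479, first posted December 2023; version of August 2025.

\bibitem[Rockafellar(1970)]{rockafellar}
R.~T. Rockafellar.
\newblock \emph{Convex Analysis}.
\newblock Princeton University Press, 1970.

\bibitem[Smolin and Yamashita(2026)]{sy}
A.~Smolin and T.~Yamashita.
\newblock Information Design in Smooth Games.
\newblock arXiv:2202.10883, version of April 2026.

\bibitem[Ui(2016)]{ui2016}
T.~Ui.
\newblock Bayesian Nash Equilibrium and Variational Inequalities.
\newblock \emph{Journal of Mathematical Economics}, 63:139--146, 2016.

\bibitem[Zhong(2018)]{zhong}
W.~Zhong.
\newblock Information Design Possibility Set.
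\newblock arXiv:1804.05752, 2018.

\end{thebibliography}

\end{document}
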